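\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cP}{\mathcal{P}}

\title{The Sequential Price of Anarchy is $n-o(n)$\\ in Undirected Broadcast Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a broadcast game every vertex of an undirected graph chooses a path to a common root, and the cost of each edge is split equally among its users. Suppose the $n$ players choose one at a time. If they ignore the future, Charikar et al.~\cite{CKMNS} showed that their network costs $O(\log^2 n)$ times the optimum. We prove that no such guarantee holds if they anticipate the future. There are broadcast games in which \emph{every} subgame perfect equilibrium costs $n-o(n)$ times the optimum. Since $n$ is an upper bound, this determines the sequential price of anarchy of undirected broadcast and multicast games, including its leading constant. The result does not depend on tie-breaking: it holds on an open set of edge costs, for almost all of which the equilibrium is unique. The proof constructs a network in which the first player to use a cheap edge to the root causes all later players to avoid that edge.
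\end{abstract}

\section{Introduction}\label{sec:intro}
In a network design game each player selects a path in a graph, and the users of an edge pay equal shares of its cost. Anshelevich et al.~\cite{ADKTWR} observed that a Nash equilibrium can cost $n$ times the optimum. Two parallel edges of costs $1$ and $n$ suffice: if all $n$ players use the expensive edge, none gains by leaving alone. It is hard to see, however, why the players would build that edge in the first place. This has led to the study of the networks that arise when players start from nothing and arrive one by one.

The standard setting is an undirected graph in which every player connects to the same root. Such a game is called a \emph{multicast game}. It is a \emph{broadcast game} if each other vertex holds one player. Broadcast games always have a Nash equilibrium within a constant factor of the optimum (Bil\`o et al.~\cite{BFM}). Chekuri et al.~\cite{CCLNO} began the study of \emph{myopic} arrivals, where each player takes the path that is cheapest when she arrives. Charikar et al.~\cite{CKMNS} proved that the resulting network costs $O(\log^2 n)$ times the optimum in every undirected multicast game. If myopic players may also depart, the loss can be $\Omega(n^{1/3})$ (Chawla et al.~\cite{CNPSU}).

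Of course, what a player finally pays depends on those who arrive after her. Paes Leme, Syrgkanis and Tardos~\cite{PST} therefore introduced the \emph{sequential price of anarchy}, which compares subgame perfect equilibria with the optimum. They proved that it is $O(\log n)$ when each player chooses a single resource and costs are generic. Foresight also removes the bad example above, and indeed gives the optimum in generic symmetric games (Groenland and Sch\"afer~\cite{GS}). In the other direction, Bil\`o, Flammini, Monaco and Moscardelli~\cite{BFMM} showed that over the class of all fair cost sharing games the ratio lies between $n+1-H_n$ and $n$, where $H_n$ is the harmonic number. Foresight can be harmful in routing games with congestion too (Correa et al.~\cite{CJKU}).

Two features separate undirected multicast games from general cost sharing games. First, a player cannot be confined to her own list of resources, since she may use any edge in either direction. Second, a player who meets the path of another can follow it all the way to the root. These features underlie the guarantee for myopic players, and one might expect them to protect farsighted players as well. To our knowledge, no polynomial lower bound and no sublinear upper bound on the sequential price of anarchy was known for these games.

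\subsection{Results and Overview of the Paper}
We show that the sequential price of anarchy of undirected multicast and broadcast games lies between $n-O(n^{16/17})$ and $n$. Thus, in the worst case, farsighted players do as badly as the worst Nash equilibrium, and exponentially worse than myopic players. The lower bound applies to every subgame perfect equilibrium and to generic costs.

Section~\ref{sec:model} presents the model. It explains why players at a single terminal coordinate perfectly, and how players at other terminals can disturb them. Section~\ref{sec:network} contains the main construction, a graph with eleven vertices. Almost all players start at one vertex, and they can reach the root by an edge of cost about $n$ or through any of three edges of cost $1$. We show that whoever first uses a cheap edge pays for it alone, unless she is among the last $o(n)$ players. So the expensive edge is built. In Section~\ref{sec:generic} we pass to broadcast games with generic costs. The proofs are self-contained.

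\section{The Sequential Network Design Model}\label{sec:model}
We are given an undirected graph with a root $r$ and edge costs $c_e>0$. For an edge set $F$, write $c(F)=\sum_{e\in F}c_e$. There are $n$ players, and player $i$ has a terminal $t_i\ne r$. The players move in the order $1,\dots,n$. Having seen all earlier moves, player $i$ chooses a simple path $P_i$ from $t_i$ to $r$. The \emph{load} $\ell_e$ of an edge is the number of chosen paths that contain it. At the end, player $i$ pays $\sum_{e\in P_i}c_e/\ell_e$. The social cost is the sum of the payments, which equals $c(\bigcup_iP_i)$. Its minimum, $\OPT$, is the cost of a minimum Steiner tree on the terminals and the root.

An \emph{equilibrium} always means a pure subgame perfect equilibrium. One exists by backward induction. The sequential price of anarchy of a class of $n$-player games is the supremum, over its games and their equilibria, of the social cost divided by $\OPT$.

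Loads never decrease during play, which gives a first bound.

\begin{observation}\label{obs:myopic}
Suppose the loads are $z_e$ when a player moves. In any equilibrium she pays at most $\sum_{e\in P}c_e/(z_e+1)$, for every path $P$ available to her.
\end{observation}

In particular each player pays at most $\OPT$, so the sequential price of anarchy is at most $n$.

\subsection{The Single-Terminal Case}
Players who share a terminal and move last act as a single decision maker. A version of this fact for generic symmetric games appears in~\cite{GS}.

\begin{lemma}\label{lem:block}
Suppose the last $w$ players have the same terminal, and the loads are $z_e$ before they move. In any equilibrium they all take the same path, and it minimizes $f(P)=\sum_{e\in P}c_e/(z_e+w)$.
\end{lemma}
\begin{proof}
We use induction on $w$; the case $w=1$ is clear. If the first of the players takes $P$, she pays at least $f(P)$. Suppose $P$ is a minimizer. For the remaining $w-1$ players, the corresponding objective has value $f(P)$ on $P$. On any other path $P'$ its value exceeds $f(P')$, because $P'$ has an edge outside $P$. By induction they all follow her, and she pays exactly $f(P)$. Hence she takes a minimizer and is followed.
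\end{proof}

So with one terminal every equilibrium is optimal. The first player takes a shortest path because she knows that the others will join her.

\subsection{The Multi-Terminal Case}
With several terminals, a group also cares about which edges later groups will share with it. Suppose that only the last $M$ players can be users of the edges of a path $Q$. In a completed play, define the \emph{deficit} of $Q$ by
\[
D(Q)=\sum_{j=n-M+1}^{n}c(Q\setminus P_j)=\sum_{e\in Q}c_e(M-\ell_e).
\]
Since $1/\ell=1/M+(M-\ell)/(M\ell)$, a player who takes $Q$ pays an amount $p$ with
\begin{equation}\label{eq:deficit}
\frac{c(Q)}{M}+\frac{D(Q)}{M^2}\;\le\;p\;\le\;\frac{c(Q)}{M}+\frac{D(Q)}{M\min_{e\in Q}\ell_e}.
\end{equation}
Informally, a very large group looks for a shortest path, and among those for one of least deficit. A player who is already on $Q$ attracts the group, as she lowers the deficit of $Q$ by $c(Q)$. But her presence may also persuade many later players to share a short edge of a different path. If that effect is larger, she repels the group. Our task is to make this happen whichever path she takes.

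\section{A Network with Expensive Equilibria}\label{sec:network}
Our main result, proved in Section~\ref{sec:generic}, is the following.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there is an undirected broadcast game with $n$ players in which every equilibrium costs at least $(n-O(n^{16/17}))\cdot\OPT$. This holds for all edge costs in a nonempty open set, and for almost all of these costs the equilibrium is unique.
\end{theorem}

In this section we prove the bound for one choice of costs, with several players allowed at a vertex.

\begin{theorem}\label{thm:multicast}
For every sufficiently large $n$ there is an undirected multicast game with $n$ players and eleven vertices in which every equilibrium costs at least $(n-O(n^{16/17}))\cdot\OPT$.
\end{theorem}

\subsection{The Network and its Players}
Let $k=\lfloor n^{1/17}\rfloor$. We assume that $k$ is large, and asymptotic notation refers to $k\to\infty$. Set
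\[
\varepsilon=k^{-1},\quad \delta=k^{-3},\quad w=k^{6},\quad \eta=\frac{\varepsilon}{2w},\quad m_0=k^{16},\quad N=n-3w-6,\quad C=N-m_0-1.
\]
The vertices are $r$, $s$, and $x_a,u_a,y_a$ for $a\in\mathbb Z_3$. The edges are as follows; see Figure~\ref{fig:network}.
\begin{center}
\begin{tabular}{lll}
\hline
Name & Edges & Cost\\
\hline
spokes & $sx_a$ and $sy_a$ & $\delta$\\
gates & $x_au_a$ and $u_ay_a$ & $\varepsilon$\\
links & $y_ax_{a+1}$ & $\delta-\eta$\\
trunks & $u_ar$ & $1$\\
bypass & $sr$ & $C$\\
\hline
\end{tabular}
\end{center}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt,minimum size=18pt}]
\node[v] (s) at (0,0) {$s$};
\foreach \a/\t in {0/90,1/-30,2/-150}{
 \node[v] (x\a) at ({\t+40}:2) {$x_{\a}$};
 \node[v,fill=gray!20] (u\a) at (\t:2) {$u_{\a}$};
 \node[v] (y\a) at ({\t-40}:2) {$y_{\a}$};
 \node (r\a) at (\t:3.3) {$r$};
 \draw (s)--(x\a);
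 \draw (s)--(y\a);
 \draw[very thick] (x\a)--(u\a)--(y\a);
 \draw[double] (u\a)--(r\a);
}
\draw[dashed] (y0)--(x1);
\draw[dashed] (y1)--(x2);
\draw[dashed] (y2)--(x0);
\end{tikzpicture}
\caption{The Network. Spokes are thin, gates thick, links dashed and trunks doubled. The three copies of $r$ are one vertex, and the bypass is not drawn.}\label{fig:network}
\end{figure}

The players move in three stages. First comes the \emph{crowd}, consisting of $N$ players at $s$. Next come six \emph{residents}, one at each $x_a$ and each $y_a$. Last come three \emph{teams} $T_0,T_1,T_2$, one team after another, where $T_a$ consists of $w$ players at $u_a$. The residents are there only so that every vertex other than $r$ holds a player. Note that any user of the bypass pays at least $C/n\ge 3/4$.

The six shortest paths from $s$ to $r$ will be called \emph{routes}. They are
\[
L_a=s\,x_a\,u_a\,r\qquad\text{and}\qquad R_a=s\,y_a\,u_a\,r,
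\]
and each has cost $\lambda=1+\varepsilon+\delta$. Every other path from $s$ to $r$ costs at least $\lambda+\delta-\eta$.

The \emph{home team} of $L_a$ and of $R_a$ is $T_a$. The \emph{swing team} of $L_a$ is $T_{a-1}$, and that of $R_a$ is $T_{a+1}$. We say that a path from $s$ \emph{supports} $L_a$ if it ends with $x_{a-1}u_{a-1}r$. It supports $R_a$ if it ends with $y_{a+1}u_{a+1}r$. So every path from $s$ to $r$, except the bypass, supports exactly one route, and that route has a different trunk.

The rotation $a\mapsto a+1$ and the reflection $x_a\leftrightarrow y_{-a}$, $u_a\mapsto u_{-a}$ preserve the costs and all these definitions. Together they act transitively on the routes. Our arguments hold for any order of the residents and any order of the three teams, so we may use these symmetries freely.

Here is the idea. If the crowd takes $L_0$, the swing team $T_2$ can join it at $x_0$ or at $s$. The team slightly prefers $x_0$. One extra player on the gate $x_2u_2$ reverses this preference, and the team then shares the spoke $sx_0$. That lowers the deficit of $L_0$ by $w\delta=k^3$, far more than the direct attraction of a single player. Moreover, a player who merely passes through $u_2$ uses both of its gates and so favours neither. She can tip the team only by leaving along the trunk at $u_2$. Thus she can support other trunks but never her own.

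\subsection{The Response of the Residents and the Teams}\label{sec:response}
Fix $m$ with $m_0\le m<N$, and suppose that the first $N-m-1$ members of the crowd have taken the bypass. Only the last
\[
M=m+3w+7
\]
players can then use any other edge. In this subsection the whole crowd has already moved. Let $\cP$ be the list of the paths of its last $m+1$ members. All statements refer to an arbitrary equilibrium of the remaining game.

\begin{lemma}\label{lem:home}
Suppose at most $w$ paths in $\cP$ avoid the trunk $u_ar$. Then, whatever the residents and the other team members do, each member of $T_a$ takes the one-edge path $u_ar$.
\end{lemma}
\begin{proof}
This trunk has load at least $m+1-w\ge M/2$, so taking it costs at most $2/M$. Any other path ends with the bypass or with another trunk. The load on another trunk is at most $w+6+3w\le5w$. So such a path costs at least $1/(5w)>2/M$.
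\end{proof}

We say that $\cP$ is \emph{concentrated} on a route $Q$ if
\[
\sum_{P\in\cP}c(Q\setminus P)\le\tfrac32 .
\]
In that case at most one path in $\cP$ avoids the trunk of $Q$. At most $3k/2$ of them avoid its gate or its trunk, and at most $3k^3/2$ differ from $Q$. Hence every edge of $Q$ has load at least $M/2$, and no player pays more than
\[
\tau=2\lambda/M\le3k^{-16}
\]
on the edges of $Q$. Call an edge \emph{outer} if it is neither in $Q$ nor the bypass. Let $z_e$ be the load on $e$ when the teams begin to move. Whatever the residents do, each outer edge has $z_e\le K$, where $K=2k^3$. By Lemma~\ref{lem:home}, its final load is at most $2w+K$.

Now let $Q=L_0$. The \emph{approaches} of the two teams away from $Q$ are the paths
\[
T_1:\quad u_1x_1s,\quad u_1y_1s; \qquad\qquad T_2:\quad u_2x_2s,\quad u_2y_2s,\quad u_2y_2x_0 .
\]
For an approach $A$, let $\hat A$ be the path that takes $A$ and then follows $Q$ to the root. Define
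\[
\pi(A)=\sum_{e\in A}\frac{c_e}{w+z_e}\le\frac{\varepsilon+\delta}{w}.
\]
If a whole team takes $\hat A$, each member pays at most $\pi(A)+\tau$. Call $A$ \emph{good} if $\pi(A)\le\pi^*+\tau$, where $\pi^*$ is the minimum of $\pi$ over the approaches of the same team.

\begin{lemma}\label{lem:teams}
Suppose $\cP$ is concentrated on $L_0$. Whatever the residents do, each of $T_1$ and $T_2$ has a good approach $A$ such that all its members take $\hat A$.
\end{lemma}
\begin{proof}
Put $U=(\varepsilon+\delta)/w+2\tau=k^{-7}+k^{-9}+O(k^{-16})$. For large $k$ we have
\begin{gather}
\frac{1}{2w+K}>\frac{3\varepsilon}{2w+K}=\left(\tfrac32-o(1)\right)k^{-7}>U,\label{eq:far}\\
\frac{\varepsilon}{w+K}+\frac{\delta-\eta}{w+K}+\frac{\delta-\eta}{2w+K}=k^{-7}+\left(\tfrac32-o(1)\right)k^{-9}>U,\label{eq:detour}\\
\frac{\delta-\eta}{2w+K}>\frac{\delta-\eta}{(w+K)^2}=(1-o(1))k^{-15}>2\tau.\label{eq:small}
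\end{gather}
Call a member of $T_1$ or $T_2$ \emph{thrifty} in a play if she pays at most $U$. The \emph{head} of her path is its initial segment up to the first vertex of $Q$.

A thrifty player does not use the bypass. By~\eqref{eq:far} she does not use an outer trunk either. Nor does she visit the terminal of the other of these two teams, as that would require three outer gates. So her head is an approach or one of the four \emph{detours}
\[
T_1:\quad u_1x_1y_0s,\quad u_1x_1y_0u_0,\quad u_1y_1x_2s;\qquad\qquad T_2:\quad u_2x_2y_1s .
\]
Two facts can be read off the lists. Approaches of different teams have no common edge. Also, a detour of one team shares at most one edge with any approach or detour of the other, and never its first edge.

Of $T_1$ and $T_2$, call the one that moves first \emph{early} and the other \emph{late}. By Lemma~\ref{lem:home}, we may regard the moves of $T_0$ as made in advance.

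\medskip\noindent\textbf{The late team after arbitrary moves.}
Whatever the early team does, Lemma~\ref{lem:block} shows that the late team takes a common path $B$ that minimizes its common payment. Comparison with any $\hat A$ shows that its members are thrifty. After its head, $B$ follows $Q$. Indeed, by~\eqref{eq:small}, any further outer edge would cost more than all of $Q$.

\medskip\noindent\textbf{Thrifty members of the early team.}
Consider any play in which the late team responds in this way and some member of the early team is thrifty. Suppose her head is a detour. Then $B$ avoids its first edge and at least one of the other two. Those two edges avoided by $B$ have load at most $w+K$, so by~\eqref{eq:detour} she is not thrifty. Hence her head is an approach $A$.

We claim that $A$ shares no edge with $B$. Otherwise, by the lists, $A=u\,f\,s$ and the head of $B$ is $u'g\,f\,s$. Here $u$ and $u'$ are the terminals of the two teams, and $\{f,g\}=\{y_1,x_2\}$. Since she is thrifty, the gate $uf$ has load at least $\varepsilon/U$. So at least $\varepsilon/U-K\ge0.9w$ members of the early team start with $uf$. Each of them uses at most one of the edges $gf$ and $fs$. The loads on these two edges therefore sum to at most $1.1w+2w+2K$. Since $1/\alpha+1/\beta\ge4/(\alpha+\beta)$, each member of the late team pays at least
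\[
\frac{4(\delta-\eta)}{3.1w+2K}>\frac{\delta}{w}
\]
on them. Replacing the two edges by the spoke $gs$ would improve $B$, a contradiction.

It follows that each $e\in A$ has load at most $w+z_e$, so she pays at least $\pi(A)$. Furthermore, by~\eqref{eq:small}, she pays more than $\pi(A)+2\tau$ in each of two cases:
\begin{enumerate}
\item[(a)] her path is not $\hat A$, and thus contains an additional outer edge;
\item[(b)] some member of her team avoids an edge $e\in A$, whose load is thus at most $w+z_e-1$.
\end{enumerate}

\noindent\textbf{The early team in equilibrium.}
Let $A$ be a good approach. We show that if the first $j\ge1$ members of the early team take $\hat A$, then so do the rest. We use downward induction on $j$, the case $j=w$ being trivial. By induction, the next member pays at most $\pi(A)+\tau\le\pi^*+2\tau\le U$ if she takes $\hat A$. So in equilibrium she is thrifty and pays at most $\pi^*+2\tau$. By~(b) her head is $A$, and by~(a) her path is $\hat A$.

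The first member can therefore secure a payment of at most $\pi^*+\tau$. So she is thrifty, her head $A$ is good, and by~(a) she takes $\hat A$. Her whole team follows.

\medskip\noindent\textbf{The late team in equilibrium.}
The early team has now used a single approach. By~\eqref{eq:detour}, the head of $B$ is not a detour. So it is an approach $A'$, which the early team avoids, and $B=\hat A'$. The members of the late team pay at least $\pi(A')$. They also pay at most $\pi^*+\tau$, where $\pi^*$ now refers to their own approaches. Hence $A'$ is good.
\end{proof}

We can now determine when the swing team shares the spoke of a route.

\begin{lemma}\label{lem:swing}
Suppose $\cP$ is concentrated on a route $Q$. Then the following hold.
\begin{enumerate}
\item[(i)] Every resident and every team member uses the trunk of $Q$.
\item[(ii)] If no path in $\cP$ supports $Q$, then no member of the swing team uses the spoke of $Q$.
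\item[(iii)] If one path in $\cP$ supports $Q$ and all the others equal $Q$, then every member of the two teams other than the home team uses all three edges of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry let $Q=L_0$. For the teams, (i) follows from Lemmas~\ref{lem:home} and~\ref{lem:teams}. So any other trunk has final load at most $7$, and a resident who uses it or the bypass pays at least $1/7$. But each resident is on $Q$ or one spoke away from it. By Observation~\ref{obs:myopic} she pays at most $\delta+\tau<1/7$. This proves~(i).

Both approaches of $T_1$ end at $s$, so $T_1$ uses all of $Q$. The swing team $T_2$ chooses among
\[
A_1=u_2x_2s,\qquad A_2=u_2y_2s,\qquad A_3=u_2y_2x_0 .
\]
It uses all of $Q$ with $A_1$ or $A_2$, and it avoids the spoke of $Q$ with $A_3$. A path of a resident or a crowd member that avoids the trunk $u_2r$ contains both gates at $u_2$ or neither. Therefore, by~(i),
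\begin{equation}\label{eq:parity}
z_{x_2u_2}-z_{u_2y_2}=\#\{P\in\cP\text{ ending with }x_2u_2r\}-\#\{P\in\cP\text{ ending with }y_2u_2r\}.
\end{equation}
Write $z=z_{y_2x_0}$.

In case (ii), equation~\eqref{eq:parity} gives $z_{x_2u_2}\le z_{u_2y_2}$. Next consider the spokes $sx_2$ and $sy_2$. A path in $\cP$ that starts with one of them and ends with $x_0u_0r$ must enter $x_0$ by the link $y_2x_0$. At most $3k/2$ paths in $\cP$ do not end with $x_0u_0r$, and there are six residents. So $z_{sx_2}$ and $z_{sy_2}$ are both at most $z+2k$. For $i=1,2$ we obtain
\[
\pi(A_i)-\pi(A_3)\ \ge\ \frac{\delta}{w+z+2k}-\frac{\delta-\eta}{w+z}\ \ge\ \frac{\eta}{w+K}-\frac{2k\delta}{w^2}=\left(\tfrac12-o(1)\right)k^{-13}>\tau .
\]
Thus $A_3$ is the only good approach, and (ii) follows from Lemma~\ref{lem:teams}.

In case (iii), equation~\eqref{eq:parity} gives $z_{x_2u_2}=z_{u_2y_2}+1$. Also $z_e\le7$ for every outer edge. Hence
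\[
\pi(A_3)-\pi(A_1)\ \ge\ \frac{\varepsilon}{(w+7)^2}-\frac{7\delta}{w^2}-\frac{\eta}{w}=\left(\tfrac12-o(1)\right)k^{-13}>\tau .
\]
Thus $A_3$ is not good, and (iii) follows from Lemma~\ref{lem:teams}.
\end{proof}

\subsection{The Response of the Crowd}
We now show that the first player to leave the bypass is abandoned.

\begin{lemma}\label{lem:abandon}
Let $m_0\le m<N$. Suppose the first $N-m-1$ members of the crowd take the bypass, and the next takes a different path $P$. In any equilibrium, the remaining $m$ members all take the route supported by $P$, and no other player uses the trunk of $P$.
\end{lemma}
\begin{proof}
By symmetry, assume that $P$ ends with $x_0u_0r$, so that it supports $Q=L_1$. Call the remaining $m$ members of the crowd \emph{followers}. Define $M$ and $\cP$ as in Section~\ref{sec:response}. Let
\[
W=w(\varepsilon+\delta)=k^5+k^3 .
\]
This is the contribution of a home team to the deficit of its route, when the team uses only the trunk.

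Suppose first that all the followers take $Q$. Then $\cP$ is concentrated on $Q$, since $c(Q\setminus P)\le\lambda\le3/2$. By Lemmas~\ref{lem:home} and~\ref{lem:swing}, no other player uses the trunk of $P$, and
\[
D(Q)\le W+\lambda+6(\varepsilon+\delta)\le W+\tfrac54 .
\]
Every edge of $Q$ has load at least $m$, and $(W+\frac54)(M-m)/m=O(k^{-5})$. So by~\eqref{eq:deficit} each follower pays at most
\[
\varphi=\frac{\lambda}{M}+\frac{W+\frac32}{M^2}.
\]

It remains to prove that if the first $j\ge0$ followers take $Q$, then so do the rest. We use downward induction on $j$, the case $j=m$ being trivial. Let $i$ be the next follower. By induction she pays at most $\varphi$ if she takes $Q$. Suppose that in some equilibrium she takes a path $Q'\ne Q$, and consider the resulting play. In it she pays at most $\varphi$.

Clearly $Q'$ is not the bypass. So~\eqref{eq:deficit} gives
\[
M\,(c(Q')-\lambda)+D(Q')\le W+\tfrac32 .
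\]
Since $M(\delta-\eta)\ge k^{13}/2>W+\frac32$, the path $Q'$ is a route, and $D(Q')\le W+\frac32\le w$. In particular, at most $w$ paths in $\cP$ avoid its trunk. By Lemma~\ref{lem:home}, its home team contributes exactly $W$ to $D(Q')$. All the other players together thus contribute at most $3/2$.

This has two consequences. First, $\cP$ is concentrated on $Q'$. Second, as $w\delta>3/2$, some member of the swing team of $Q'$ uses its spoke. By Lemma~\ref{lem:swing}(ii), some path $P'\in\cP$ supports $Q'$. This path avoids the trunk of $Q'$. By concentration, it is the only entry of $\cP$ that does so.

Who chose $P'$? It was not $i$, who chose $Q'$. There are three other possibilities.
\begin{itemize}
\item It was the player who took $P$. But $P$ supports only $Q$, and $Q'\ne Q$.
\item It was a follower before $i$. Then $P'=L_1$, so $Q'=L_2$. But then $P$ is a second entry of $\cP$ that avoids the trunk of $Q'$.
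\item It was a follower after $i$. By Lemma~\ref{lem:swing}(i) she is alone on her trunk, so she pays at least $1$. But $i$ was already on $Q'$ when she moved. So by Observation~\ref{obs:myopic} she pays at most $\lambda/2<1$.
\end{itemize}
Each case is contradictory, so $i$ takes $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multicast}]
Fix an equilibrium, and let $1\le i\le N-m_0$. We show by downward induction on $i$ that if the first $i-1$ players take the bypass, then so do players $i,\dots,N-m_0$. If player $i$ takes the bypass, then by induction it has load at least $N-m_0$. She then pays at most $C/(N-m_0)<1$. If she takes any other path, Lemma~\ref{lem:abandon} applies with $m=N-i\ge m_0$. She is then alone on her trunk and pays at least $1$. So she takes the bypass.

Hence the social cost is at least $C=n-3w-m_0-7=n-O(n^{16/17})$. On the other hand, one trunk, one spoke, the six gates and two links form a spanning tree. Therefore
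\[
\OPT\le1+6\varepsilon+3\delta=1+O(n^{-1/17}),
\]
and the ratio is at least $n-O(n^{16/17})$.
\end{proof}

\section{Expensive Equilibria in Generic Broadcast Games}\label{sec:generic}
The game above has many players at the same vertex and many edges of equal cost. Neither feature is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the ten vertices other than $r$ holds at least one player. Leave one player at each. Move every other player to a new leaf of her own, joined to her old terminal by an edge of cost $1/n^2$. Keep the order of play. The result is a broadcast game with $n$ players.

A player at a leaf must begin with her new edge, and no other player can use it. So her choices are the same as before, and her payment rises by a constant. The equilibria of the two games therefore correspond, and all of them use the bypass. The optimum rises by at most $1/n$.

Next we perturb the cost vector $c$ of this broadcast game. There are finitely many pure strategy profiles. If a profile is not an equilibrium for $c$, then some player has a strictly profitable deviation in some subgame. Payments are continuous in the costs, so this deviation remains profitable for all cost vectors near $c$. Consequently $c$ has an open neighbourhood in which every equilibrium is also an equilibrium for $c$, and so uses the bypass. Shrink the neighbourhood so that no edge cost changes by a factor of more than $1+1/n$. Throughout it, the ratio is still at least $n-O(n^{16/17})$.

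Finally, almost every cost vector has coordinates that are linearly independent over the rationals. The payment of a player is a rational linear form in the costs, and its support is exactly her path. For such a vector, then, she is never indifferent between two plays in which she takes different paths. Backward induction makes a unique choice at every history, so the equilibrium is unique.
\end{proof}

\section{Conclusion}
The sequential price of anarchy of undirected multicast and broadcast games is $n-o(n)$, even when the equilibrium is unique. So neither the polylogarithmic guarantee for myopic players in these games, nor the logarithmic guarantee for farsighted players choosing single resources, extends to farsighted players in undirected networks.

Our construction chooses the order of play, and it relies on players responding to polynomially small differences in their payments. We do not know whether a sublinear bound holds when the order is random, or when a designer may select it.

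\end{document}
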